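\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\Cp}{\mathfrak C_p}
\newcommand{\1}{\mathbf 1}
\newcommand{\tp}{^{\mathsf T}}

\title{Exact and Second-Order Bounds for Guiduli's Hereditary Spectral Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1996 Guiduli asked how large the spectral radius of an $n$-vertex graph $G$ can be if each subgraph $H$ has at most $D|V(H)|^p$ edges. Let $d_p(G)$ be the least such $D$, and let $\Lambda_p(n)$ be the maximum of $\lambda(G)/d_p(G)$. Cai, Zeng and Zhang found the leading term of $\Lambda_p(n)$, with an explicit constant $A_p$ for $p<3/2$ and a variational constant $\Cp$ for $p>3/2$. We prove that, for large $n$,
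\[
\Lambda_p(n)=\begin{cases}
A_p\sqrt{n-1},&1<p<3/2,\\[0.3em]
\dfrac{3\sqrt3}{4}\sqrt{n\log\dfrac n{\log n}}+\sqrt n+O\Bigl(\sqrt{\dfrac n{\log n}}\Bigr),&p=3/2,\\[0.8em]
\Cp n^{p-1}-\Theta\bigl(n^{2-p}(\log n)^{2p-3}\bigr),&3/2<p<5/3.
\end{cases}
\]
For $5/3\le p<2$ the same upper bound holds, and the lower bound has a power-saving error. For $p<3/2$ the star is the only extremal graph once $n\ge n_0(p)$, where the least such threshold satisfies $\log n_0(p)=\Theta((12-8p)^{-1/(3-2p)})$ as $p\uparrow3/2$. The first two cases come from one formula that is uniform in $p$. We also determine the behaviour of $\Cp$ at both ends of $(3/2,2)$, and show that no finite kernel attains it and that nearly extremal graphs have power-law Perron vectors.
\end{abstract}

\section{Introduction}

For a simple graph $G$, let $\lambda(G)$ denote the spectral radius of the adjacency matrix $A=A(G)$. Much of spectral extremal graph theory bounds $\lambda(G)$ when some subgraph is excluded. Wilf \cite{Wilf} did this for cliques, and Babai and Guiduli \cite{BG} and Nikiforov \cite{Nik} did it for complete bipartite graphs. Lev \cite{Lev} instead compared $\lambda(G)$ with the edge counts between pairs of vertex sets. The survey of Liu and Ning \cite{LN} describes many further questions.

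Guiduli \cite{Gui} raised three problems in which the hypothesis concerns all subgraphs or all neighbourhoods. The one on linear edge bounds was settled by Li, Wang and Zhai \cite{LWZ}, and the one on neighbourhoods by Liu and Ning \cite{LN2}. This paper is about the third.

\begin{problem}[Guiduli \cite{Gui}]\label{prob}
Suppose that $e(H)\le D|V(H)|^p$ for all subgraphs $H$ of an $n$-vertex graph $G$. Is $\lambda(G)\le2Dn$ when $p=2$? What is the corresponding bound when $p<2$?
\end{problem}

Following Cai, Zeng and Zhang \cite{CZZ}, for $1<p\le2$ we put
\[
d_p(G)=\max_{\varnothing\ne S\subseteq V(G)}\frac{e(G[S])}{|S|^p},\qquad
\Lambda_p(n)=\max_{|V(G)|=n,\ e(G)>0}\frac{\lambda(G)}{d_p(G)},\qquad
A_p=\min_{t\in\mathbb N_{\ge1}}\frac{(t+1)^p}{t}.
\]
A graph attaining $\Lambda_p(n)$ is called \emph{extremal}. The next definition restates \cite[Definition~1.2]{CZZ} in terms of step functions.

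\begin{definition}\label{def:Cp}
A \emph{finite kernel} is a symmetric function $W:[0,1]^2\to[0,\infty)$ that is constant on the products of the intervals (the \emph{steps}) of a finite partition of $[0,1]$. Write $W(f,g)=\iint W(x,y)f(x)g(y)\,dx\,dy$, and let $\lambda(W)$ be the norm of $W$ as an operator on $L^2[0,1]$. We call $W$ \emph{admissible} if $W(\theta,\theta)\le2(\int\theta)^p$ for every measurable $\theta:[0,1]\to[0,1]$. For $3/2<p<2$, let $\Cp$ be the supremum of $\lambda(W)$ over all admissible finite kernels.
\end{definition}

The main theorem of \cite{CZZ} says that $\Lambda_2(n)=2n$, and that for fixed $p$ the function $\Lambda_p(n)$ is asymptotic to $A_p\sqrt n$, to $\frac{3\sqrt3}4\sqrt{n\log n}$ or to $\Cp n^{p-1}$, according as $1<p<3/2$, $p=3/2$ or $3/2<p<2$. No rate of convergence is given there. We sharpen all three asymptotic statements.

\begin{theorem}\label{thm:main}
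Fix $1<p<2$ and let $n$ be sufficiently large.
\begin{enumerate}[(1)]
\item If $p<3/2$, then $\Lambda_p(n)=A_p\sqrt{n-1}$, and $K_{1,n-1}$ is the only extremal graph. The least $n_0(p)$ such that this holds for all $n\ge n_0(p)$ satisfies
\[
\log n_0(p)=\Theta\bigl((12-8p)^{-1/(3-2p)}\bigr)\qquad\text{as }p\uparrow3/2.
\]
\item If $p=3/2$, then
\[
\Lambda_p(n)=\frac{3\sqrt3}4\sqrt{n(\log n-\log\log n)}+\sqrt n+O\Bigl(\sqrt{n/\log n}\Bigr).
\]
\item If $p>3/2$, then for some $c_p,C_p>0$,
\[
c_p\,n^{2-p}(\log n)^{2p-3}\le\Cp n^{p-1}-\Lambda_p(n)\le
\begin{cases}C_p\,n^{2-p}(\log n)^{2p-3},&p<5/3,\\ C_p\,n^{(p-1)/2}(\log n)^{3/2},&p\ge5/3.\end{cases}
\]
\end{enumerate}
\end{theorem}

The first two parts are special cases of an estimate in which $p$ may vary with $n$. It describes the whole transition at $p=3/2$.

\begin{theorem}\label{thm:uniform}
For every $p_0\in(1,3/2)$ there are $C$ and $N$ such that the following holds for all $p\in[p_0,2)$ and $n\ge N$. Define
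\[
J=\int_{\log n}^nk^{2p-4}\,dk,\qquad
U^\pm=n^{p-1}+\left(\frac{3\sqrt3}4\pm C\Bigl(|2p-3|+\frac1{\log n}\Bigr)\right)\sqrt{nJ}.
\]
Then
\[
\max\{A_p\sqrt{n-1},\,U^-\}\le\Lambda_p(n)\le\max\{A_p\sqrt{n-1},\,U^+\}.
\]
If $A_p\sqrt{n-1}>U^+$, then the star is the only extremal graph.
\end{theorem}

In particular, $\Lambda_p(n)\sim\frac{3\sqrt3}4\sqrt{n\max\{4,J\}}$ whenever $n\to\infty$ and $p\to3/2$, at any relative speed.

Cai, Zeng and Zhang asked whether $\Cp$ has a closed form, and whether its near-extremizers have a canonical finite-kernel or graph-limit structure. We do not obtain a closed form. The next theorem gives the behaviour of $\Cp$ at both endpoints, rules out an extremal finite kernel, and exhibits a profile common to all near-extremizers.

\begin{theorem}\label{thm:constant}
Let $3/2<p<2$.
\begin{enumerate}[(1)]
\item We have $\Cp=\dfrac{3\sqrt3}{4\sqrt{2p-3}}+1+O(\sqrt{2p-3})$ as $p\downarrow3/2$, and $\Cp=2+\Theta((2-p)^{3/2})$ as $p\uparrow2$.
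\item No admissible finite kernel has $\lambda(W)=\Cp$. The supremum over admissible kernels with $r$ equal steps is $\Cp-\Theta(r^{3-2p})$ as $r\to\infty$.
\item There are $c,C>0$, depending only on $p$, with the following property. Let $0<\eps\le1$, and let $G$ be an $n$-vertex graph with $\lambda(G)\ge(\Cp-\eps)d_p(G)n^{p-1}>0$ and unit Perron vector $x_1\ge\dots\ge x_n\ge0$. Then
\[
c\,n^{3/2-p}i^{p-2}\le x_i\le C\,n^{3/2-p}i^{p-2}\qquad\text{whenever}\quad C\bigl(1+\eps^{1/(2p-3)}n\bigr)\le i\le cn.
\]
\end{enumerate}
\end{theorem}

In the language of Problem~\ref{prob}, we get inequalities with no error term.

\begin{corollary}\label{cor}
Let $n$ be large in terms of $p$, and let $D>0$. If $e(H)\le D|V(H)|^p$ for all subgraphs $H$ of an $n$-vertex graph $G$, then $\lambda(G)\le A_pD\sqrt{n-1}$ for $1<p<3/2$, and $\lambda(G)<\Cp Dn^{p-1}$ for $3/2<p<2$.
\end{corollary}

We take several ideas from \cite{CZZ}: estimating edges between nested level sets by sampling, excluding $K_{q,qt}$, averaging over blocks of the Perron vector, passing to kernels through random vertex sets, and attaching vertices of high degree at many scales in a random construction. We add three ingredients. First, truncating the Perron vector at its mean reduces the upper bound to a $2\times2$ eigenvalue problem. Second, the counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} shows that the scales below $\log n$ cannot all be used, which explains the lower limit in $J$. Third, a mixture of block averages creates room under the density constraint at every scale, and we spend this room either on new edges or on random fluctuations. The proofs do not rely on the theorems of \cite{CZZ}.

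\section{Notation and preliminaries}

Logarithms are natural, $a_+=\max\{a,0\}$, and $c,C$ are positive constants that may differ between occurrences. We write
\[
L=\log n,\qquad\delta=3-2p,\qquad\sigma=\max\{L^{-\delta},n^{-\delta}\},\qquad\eta=|\delta|+1/L.
\]
For $\delta\ne0$ we have $J=\sigma(1-(L/n)^{|\delta|})/|\delta|$, and for $\delta=0$ we have $J=\log(n/L)$. Since $z/(1-e^{-z})\le1+z$ for $z>0$, it follows that
\begin{equation}\label{eq:sigma}
\sigma\le2\eta J,\qquad n^{p-1}\le\sqrt{n\sigma}.
\end{equation}
Let $t_*$ attain the minimum defining $A_p$. Then $t_*\le\lceil1/(p-1)\rceil$, and $t_*\ge2$ if $p\le3/2$. Put $\kappa=\max\{2,3^p/2\}$, so that $1\le A_p\le\kappa$. For $n>t_*$, the star and the complete graph give
\begin{equation}\label{eq:trivial}
\Lambda_p(n)\ge\max\{A_p\sqrt{n-1},\,2n^{p-1}\}.
\end{equation}

For a graph $G$ with at least one edge we write $\lambda=\lambda(G)$ and $D=d_p(G)\ge1/4$. We label the vertices $1,\dots,n$ so that a nonnegative unit Perron vector satisfies $x_1\ge\dots\ge x_n$, and we set
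\[
m=\sum_ix_i,\qquad S_t=\{i:x_i>t\},\qquad x^t=(\min\{x_i,t\})_{i\le n}.
\]
Also $e(S)=e(G[S])$ and $\cE(S,T)=\1_S\tp A\1_T$.

\begin{lemma}\label{lem:incidence}
If $S\subseteq T\subseteq V(G)$, then $\cE(S,T)\le\kappa D|S|^{p-1}|T|$. Likewise, $W(\1_S,\1_T)\le\kappa|S|^{p-1}|T|$ for an admissible kernel $W$ and measurable sets $S\subseteq T\subseteq[0,1]$.
\end{lemma}

\begin{proof}
Let $|S|=k>0$ and $|T|=lk$. If $l\le3$, then $\cE(S,T)\le e(S)+e(T)\le Dk^p(1+l^p)$. The inequality $1+l^p\le\kappa l$ holds at $l=1$ and $l=3$, and hence between them by convexity.

If $l>3$, add to $S$ a uniformly random $2k$-subset of $T\setminus S$. Taking expectations gives $e(S)+\frac2{l-1}e(S,T\setminus S)\le D(3k)^p$. Multiplying by $(l-1)/2\ge1$, we get $e(S)+e(S,T\setminus S)\le\kappa(l-1)Dk^p$. Adding $e(S)\le Dk^p$ proves the bound.

For kernels, replace $e(S)$ by $W(\1_S,\1_S)/2$ and the random set by $\theta=\1_S+\frac2{l-1}\1_{T\setminus S}$.
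\end{proof}

Since $x^t=\int_0^t\1_{S_s}\,ds$, Lemma~\ref{lem:incidence} and the trivial estimate give
\begin{equation}\label{eq:level}
\1_{S_t}\tp Ax^t\le m\min\{k,\kappa Dk^{p-1}\},\qquad k=|S_t|.
\end{equation}

\begin{lemma}\label{lem:compare}
Let $\gamma\in\mathbb R^n$ satisfy $\1_{S_t}\tp Ax^t\le m\sum_{i\le|S_t|}\gamma_i$ for all $t>0$. Put $\rho=e(G)/n$, $a=m/\sqrt n$ and $y_i=(x_i-m/n)_+$. Then $a^2+\|y\|_2^2\le1$ and
\[
\lambda\le2\rho a^2+2\sqrt n\,a\langle\gamma,y\rangle\le\rho+\sqrt{\rho^2+n\|\gamma\|_2^2}.
\]
\end{lemma}

\begin{proof}
The first assertion follows from $\sum_i(x_i-m/n)^2=1-a^2$. The function $E(t)=(x^t)\tp Ax^t$ is Lipschitz, equals $\lambda$ for large $t$, and has derivative $2\,\1_{S_t}\tp Ax^t$ almost everywhere. Moreover, $E(m/n)\le2e(G)(m/n)^2=2\rho a^2$. Therefore
\[
\lambda\le2\rho a^2+2m\int_{m/n}^\infty\sum_{i\le|S_t|}\gamma_i\,dt=2\rho a^2+2m\langle\gamma,y\rangle.
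\]
By Cauchy--Schwarz, this is at most the largest eigenvalue of $\left(\begin{smallmatrix}2\rho&b\\b&0\end{smallmatrix}\right)$ with $b=\sqrt n\|\gamma\|_2$.
\end{proof}

\begin{lemma}\label{lem:kst}
Let $1<p_0\le p<2$, let $n$ be large in terms of $p_0$, and suppose that $\lambda\ge\sqrt n/5$. Put $q=\lfloor(A_pD)^{1/(2-p)}\rfloor$. Then $G$ contains no $K_{q+1,(q+1)t_*}$, $q\ge1$, and
\begin{equation}\label{eq:qD}
q^{2-p}\le A_pD\le2q^{2-p}.
\end{equation}
If $q\le L$ and $u=L/q$, then $\1_S\tp Ax\le m(q+e^{-u/6}|S|)$ for every $S\subseteq V(G)$.
\end{lemma}

\begin{proof}
Let $\tau=(q+1)t_*$. A copy of $K_{q+1,\tau}$ would give $D\ge(q+1)^{2-p}/A_p$, contrary to the choice of $q$. If $q=0$, then all degrees are below $t_*$, so $\lambda<t_*$, which is false for large $n$. Thus $q\ge1$, and \eqref{eq:qD} follows.

Let $k=|S|$ and $d_v=|N(v)\cap S|$. Counting stars with $q+1$ leaves in $S$ gives $\sum_v\binom{d_v}{q+1}\le\tau\binom k{q+1}$, and so $\sum_v(d_v-q)_+^{q+1}\le\tau k^{q+1}$. Interpolating between $\|x\|_1=m$ and $\|x\|_2=1$ gives $\|x\|_{(q+1)/q}\le m^{1-2/(q+1)}$. By H\"older's inequality,
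\[
\1_S\tp Ax\le qm+\sum_v(d_v-q)_+x_v\le qm+km\,(\tau/m^2)^{1/(q+1)}.
\]
Now $m^2\ge x\tp Ax\ge\sqrt n/5$ and $\tau\le2Lt_*$. Hence $\tau/m^2\le n^{-1/3}$, and the last factor is at most $e^{-L/(6q)}$.
\end{proof}

Both of our random constructions use the next lemma.

\begin{lemma}\label{lem:round}
Let $n\ge2$ and $D>0$, and let $P$ be a symmetric $n\times n$ matrix with zero diagonal and entries in $[0,1]$. Suppose that for every $s\le n$ with $s^{2-p}>D$ there is $\pi_s\in(0,1]$ such that $\pi_s^2Ds^{p-1}\ge8L$ and
\[
\sum_{\{i,j\}\subseteq S}P_{ij}\le(1-\pi_s)Ds^p\qquad\text{whenever }|S|=s.
\]
Then some $n$-vertex graph $G$ has $d_p(G)\le D$ and $\lambda(G)\ge\lambda_{\max}(P)-1$.
\end{lemma}

\begin{proof}
Choose the edges independently with probabilities $P_{ij}$. A set of size $s$ with $s^{2-p}\le D$ always spans at most $Ds^p$ edges. For the other sets we use Chernoff's inequality \cite[Theorems~2.1 and~2.8]{JLR}: a sum $X$ of independent indicators satisfies
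$\mathbb P(X\ge\mathbb EX+t)\le\exp\bigl(-t^2/(2\mathbb EX+2t/3)\bigr)$. It gives
\[
\mathbb P(e(S)>Ds^p)\le\exp(-\pi_s^2Ds^p/2)\le n^{-4s}.
\]
Hence $\mathbb P(d_p(G)>D)\le\sum_{s\ge1}n^{-3s}\le1/n$. By convexity, $\mathbb E\lambda(G)\ge\lambda_{\max}(P)$. Since $\lambda(G)\le n$, the event $d_p(G)>D$ contributes at most $1$ to this expectation.
\end{proof}

For the rest of this section, $3/2<p<2$ is fixed, $\alpha=2p-3$, and constants depend on $p$. We call a finite kernel \emph{$\eps$-admissible} if
\[
W(\theta,\theta)\le2s^p\bigl(1+\min\{1,\eps/s\}\bigr)\qquad\text{for all }\theta:[0,1]\to[0,1]\text{ with }s=\textstyle\int\theta>0.
\]
Admissible means $0$-admissible. After permuting the steps of $W$, we fix a nonnegative, nonincreasing, left-continuous eigenfunction $f$ for $\lambda(W)$ with $\|f\|_2=1$, and we put
\[
\Psi(z)=\int_0^{\min\{z,1\}}f^2.
\]

\begin{lemma}\label{lem:graphkernel}
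Divide $[0,1]$ into $n$ equal steps $I_i$, and let $W=n^{2-p}A_{ij}/D$ on $I_i\times I_j$. Then $W$ is $(1/n)$-admissible, $\lambda(W)=\lambda(G)/(Dn^{p-1})$, and we may take $f=\sqrt n\,x_i$ on $I_i$.
\end{lemma}

\begin{proof}
Only the first assertion needs proof. If $ns\le1$, then $W(\theta,\theta)\le4n^{2-p}s^2\le4s^p$. Otherwise, put each vertex $i$ in a set $X$ independently with probability $n\int_{I_i}\theta$. Then
\[
W(\theta,\theta)=\frac{2\,\mathbb Ee(X)}{Dn^p}\le\frac{2(\mathbb E|X|^2)^{p/2}}{n^p}\le2s^p\Bigl(1+\frac1{ns}\Bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:tail}
If $W$ is $\eps$-admissible, then $\lambda(W)f(z)\le Cz^{p-2}$ for $0<z\le1$, and $\lambda(W)\le C$. In particular $2\le\Cp<\infty$. If also $\lambda(W)\ge1$, then $\Psi(z)\le Cz^\alpha$ for all $z>0$, and $\int f\ge c$.
\end{lemma}

\begin{proof}
Let $a(t)$ be the measure of $\{f>t\}$. Lemma~\ref{lem:incidence}, applied to $W/2$, gives
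\begin{align*}
\lambda(W)zf(z)\le W(\1_{[0,z]},f)&\le2\kappa\int_0^\infty\bigl(z^{p-1}a(t)+za(t)^{p-1}\bigr)\,dt\\
&=2\kappa z^{p-1}\int_0^1f+2\kappa(p-1)z\int_0^1y^{p-2}f(y)\,dy\le Cz^{p-1}.
\end{align*}
The last step is Cauchy--Schwarz, since $y^{p-2}\in L^2[0,1]$. Squaring the bound on $\lambda(W)f$ and integrating gives the bounds on $\lambda(W)$ and $\Psi$. The kernel $W=2$ shows that $\Cp\ge2$. Finally, choose a constant $z$ with $\Psi(z)\le1/2$. Then $1/2\le\int_z^1f^2\le Cz^{p-2}\int f$.
\end{proof}

\begin{lemma}\label{lem:average}
Let $W$ be $\eps$-admissible. Partition $[0,1]$ into intervals with lengths in $[y,2y]$, and let $\overline W$ be obtained by averaging $W$ over their products. Then $\overline W$ is $\eps$-admissible, $\overline W\le64y^{p-2}$, and $\overline W(f,f)\ge\lambda(W)(1-12\Psi(y))$.
\end{lemma}

\begin{proof}
Let a bar also denote averaging of functions over the intervals. Then $\overline W(\theta,\theta)=W(\bar\theta,\bar\theta)$, which gives the first assertion. The second follows from $W(\1_I,\1_{I'})\le W(\1_{I\cup I'},\1_{I\cup I'})\le4(4y)^p$.

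Let $g=f-\bar f$. The oscillations of $f$ inside the intervals after the first have sum at most $f(y)$. Hence $\|g\|_2^2\le\Psi(2y)+2yf(y)^2\le4\Psi(y)$. As $f$ is an eigenfunction and $\langle f,g\rangle=\|g\|_2^2$,
\[
W(\bar f,\bar f)=\lambda(W)(1-2\|g\|_2^2)+W(g,g)\ge\lambda(W)(1-3\|g\|_2^2).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:smooth}
Fix $0<\vartheta\le1$. There are $c,C>0$ such that, for $0<z\le1$ and every $\eps$-admissible $W$ with $\eps\le cz$, some finite kernel $W'$ satisfies
\begin{enumerate}[(a)]
\item $W'\le Cz^{p-2}$;
\item $W'(\theta,\theta)\le2s^p\bigl(1-c\min\{1,z/s\}^\vartheta\bigr)$ for all $\theta:[0,1]\to[0,1]$ with $s=\int\theta>0$;
\item $W'(f,f)\ge\lambda(W)-C\sum_{j\ge0}2^{-j\vartheta}\Psi(2^jz)$.
\end{enumerate}
If $nz$ is an integer, then $W'$ can be taken to have $n$ equal steps.
\end{lemma}

\begin{proof}
For $2^jz\le1$, let $W_j$ be the kernel of Lemma~\ref{lem:average} with $y=2^jz$, where all intervals except the last have length $y$. For $2^jz>1$, put $W_j=0$; the conclusions of that lemma still hold, as $\Psi(2^jz)=1$. Define
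\[
W'=(1-2^{-\vartheta})\sum_{j\ge0}2^{-j\vartheta}W_j.
\]
The weights sum to $1$, so (a), (c) and the last assertion follow from Lemmas~\ref{lem:tail} and~\ref{lem:average}.

For (b), let $C'=64^{1/(2-p)}$ and let $j\ge0$ be least with $2^jz\ge C's$. For $i\ge j$ we have $W_i(\theta,\theta)\le64(2^iz)^{p-2}s^2\le s^p$, and these kernels have total weight $\pi=2^{-j\vartheta}$. If $j=0$, then $W'(\theta,\theta)\le s^p$ and we are done. Otherwise $2^{-j}>z/(2C's)$. Thus $\pi\ge(z/(2C's))^\vartheta$, and also $\pi\ge2^{-j}\ge4\eps/s$ provided $\eps\le z/(8C')$. Consequently
\[
W'(\theta,\theta)\le2s^p\bigl((1-\pi)(1+\eps/s)+\pi/2\bigr)\le2s^p(1-\pi/4).\qedhere
\]
\end{proof}

Our last lemma says that a kernel can be improved whenever its eigenfunction is too small at some scale.

\begin{lemma}\label{lem:improve}
If $W$ is $\eps$-admissible and $\lambda(W)\ge1$, then
\[
\Cp-\lambda(W)\ge cz^\alpha-C\Psi(z)\qquad\text{for all }z\in(0,1]\text{ with }z\ge C\eps.
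\]
\end{lemma}

\begin{proof}
Let $y=z/R$ for a large constant $R$. Apply Lemma~\ref{lem:smooth} at scale $y$ with $\vartheta=p-1$. Write $c_1$ for the constant in (b), and $\Sigma\ge\Psi(y)$ for the sum in (c). With $Z=[0,y]$, define $H(v,w)=c_1y^{p-2}(\1_Z(v)+\1_Z(w))$. Then
\[
H(\theta,\theta)\le2c_1y^{p-2}s\min\{y,s\}\le2c_1s^p\min\{1,y/s\}^{p-1},
\]
so $W'+H$ is admissible.

For $\xi>0$, let $g=f+\xi y^{-1/2}\1_Z$. Then $\|g\|_2^2\le1+2\xi^2+\Psi(y)$. Since $\int f\ge c$, we also have $H(g,g)\ge c_2\xi y^{\alpha/2}$. The definition of $\Cp$ now gives
\[
\Cp(1+2\xi^2+\Psi(y))\ge(W'+H)(g,g)\ge\lambda(W)-C\Sigma+c_2\xi y^{\alpha/2}.
\]
Taking $\xi=c_2y^{\alpha/2}/(4\Cp)$ yields $\Cp-\lambda(W)\ge c_3y^\alpha-C\Sigma$. Split $\Sigma$ according as $2^j\le R$ or $2^j>R$, and use Lemma~\ref{lem:tail} in the second range. As $p-1-\alpha=2-p>0$,
\[
\Sigma\le C\Psi(z)+CR^{p-2}y^\alpha.
\]
The constants so far do not depend on $R$. For large $R$, the last term therefore costs at most $c_3y^\alpha/2$.
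\end{proof}

\section{Proof of the main theorem and its consequences}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}, upper bound]
Here constants may depend on $p_0$. By \eqref{eq:trivial}, it suffices to take a graph $G$ with $\lambda\ge A_pD\sqrt{n-1}$ and show that either $\lambda/D\le U^+$ or $G$ is a star. Lemma~\ref{lem:kst} applies to $G$. Put $u=L/q$ and $Q=\kappa D$, so that $q^{2-p}\le Q\le Cq^{2-p}$ by \eqref{eq:qD}. Define
\[
k_0=\begin{cases}L,&q>L,\\ qe^{u/6},&q\le L,\end{cases}\qquad
\Gamma_0(k)=Q\min\{k_0^{p-2}k,\,k^{p-1}\}.
\]
Note that $L/3\le k_0\le n$. Let $\Gamma(k)=\Gamma_0(k)$ if $q>L$, and $\Gamma(k)=\Gamma_0(k)+\min\{k,q\}$ if $q\le L$.

We check that $\1_{S_t}\tp Ax^t\le m\Gamma(k)$, where $k=|S_t|$. For $k\ge k_0$ this is \eqref{eq:level}. For $k<k_0$ and $q>L$ it follows from \eqref{eq:level} and $Qk_0^{p-2}\ge1$. For $k<k_0$ and $q\le L$, Lemma~\ref{lem:kst} and \eqref{eq:level} give the bound $m(\min\{k,q\}+e^{-u/6}k)$, and
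\[
e^{-u/6}=q/k_0\le(q/k_0)^{2-p}\le Qk_0^{p-2}.
\]
Thus Lemma~\ref{lem:compare} applies with $\gamma_i=\Gamma(i)-\Gamma(i-1)$. The increments $\gamma^0_i=\Gamma_0(i)-\Gamma_0(i-1)$ satisfy
\begin{equation}\label{eq:gamma0}
\|\gamma^0\|_2^2\le\int_0^n\Gamma_0'(k)^2\,dk=Q^2\Bigl(k_0^{-\delta}+(p-1)^2\int_{k_0}^nk^{-1-\delta}\,dk\Bigr).
\end{equation}
Let $B>1$ be a large constant, to be fixed in the proof of Claim~\ref{cl:star}.

\begin{claim}\label{cl:generic}
If $q>L$ or $u^\delta\le B$, then $\lambda/D\le U^+$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:generic}]
Since $L/3\le k_0\le n$, the right side of \eqref{eq:gamma0} is at most $Q^2((p-1)^2J+C\sigma)$. If $q\le L$, then
\[
\|\gamma\|_2^2-\|\gamma^0\|_2^2=q+2qQk_0^{p-2}\le Q^2(q^{-\delta}+2k_0^{-\delta})\le CQ^2\sigma,
\]
because $q^{-\delta}=u^\delta L^{-\delta}\le B\sigma$. Also $\rho\le Dn^{p-1}$. By Lemma~\ref{lem:compare} and \eqref{eq:sigma},
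\[
\lambda/D\le n^{p-1}+\sqrt{nJ\bigl((p-1)^2\kappa^2+C\eta\bigr)}.
\]
The claim follows, as $(p-1)\kappa=3\sqrt3/4+O(|\delta|)$.
\end{proof}

\begin{claim}\label{cl:star}
If $q\le L$ and $u^\delta>B$, then $G=K_{1,n-1}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:star}]
The hypothesis forces $0<\delta<1$ and $u>B^{1/\delta}\ge(\log B)^2/(2\delta^2)$. Put $\omega=\delta^{-1/2}e^{-\delta u/12}$. Then
\[
\omega/\delta\le\delta^{-3/2}\exp\bigl(-(\log B)^2/(24\delta)\bigr),
\]
which tends to $0$ as $B\to\infty$, uniformly in $\delta$. The constants in this proof do not depend on $B$, so we may take $\omega/\delta$ as small as needed.

By \eqref{eq:gamma0}, $\|\gamma^0\|_2^2\le2Q^2k_0^{-\delta}/\delta\le Cq\omega^2$. Since $q/n\le q/k_0=e^{-u/6}$, we also have $1/n\le\omega$ and $\rho\le2\sqrt{qn}\,(q/n)^{\delta/2}\le2\omega\sqrt{qn}$. Lemma~\ref{lem:compare} gives
\begin{equation}\label{eq:stab}
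\lambda\le2\sqrt n\,a(y_1+\dots+y_q)+C\omega\sqrt{qn}\le(1+C\omega)\sqrt{qn}.
\end{equation}
On the other hand, $\lambda\ge A_pD\sqrt{n-1}\ge q^{(1+\delta)/2}\sqrt{n-1}$. Hence $q^{\delta/2}\le1+C\omega<2^{\delta/2}$, and so $q=1$. It follows that $\lambda\ge\sqrt{n-1}$ and $A_pD\le1+C\omega$.

Now \eqref{eq:stab} gives
\[
1-C\omega\le2ay_1\le a^2+y_1^2\le1-y_2^2.
\]
Thus $x_1\ge1/3$ and $x_2\le y_2+n^{-1/2}\le C\sqrt\omega\le x_1/(2t_*)$.

Vertex $1$ has degree $d\ge\lambda\ge t_*\ge2$. If it were in a triangle, then it and $t_*$ suitable neighbours would span at least $t_*+1$ edges. This would give $A_pD\ge1+1/t_*$, which is impossible. So vertex $1$ is in no triangle. As $G$ has no $K_{2,2t_*}$, every other vertex has at most $2t_*-1$ neighbours in $N(1)$. Counting walks of length two from vertex $1$, we obtain
\[
(n-1)x_1\le\lambda^2x_1\le dx_1+(n-1-d)\frac{2t_*-1}{2t_*}\,x_1.
\]
Therefore $d=n-1$, and $G$ is the star.
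\end{proof}
The two claims prove the upper bound and the uniqueness statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}, lower bound]
We must show that $\Lambda_p(n)\ge U^-$. By \eqref{eq:trivial}, after enlarging $C$ we may assume that $\eta$ is below any prescribed absolute constant. In particular $1.49\le p\le1.51$, and the constants below are absolute. Put $\kappa_*=p^p(p-1)^{1-p}\le3$, and note that
\begin{equation}\label{eq:amgm}
\kappa_*k^{p-1}(s-k)\le s^p\qquad(0\le k\le s).
\end{equation}
Let $h=10^6L$ and $D=h^{2-p}$. For a large constant $B\ge1000$ and $1\le i\le n$, define
\[
\phi(i)=B\bigl((h/i)^{1/7}+(i/n)^{1/7}\bigr),\qquad
\bar w_i=(p-1)\kappa_*Di^{p-2},\qquad w_i=(1-\phi(i))_+\bar w_i.
\]
Then $\sum_{i\le k}\bar w_i\le\kappa_*Dk^{p-1}$. Also $w_i=0$ unless $B^7h<i<B^{-7}n$, so $w_i\le1/2$.

Let $H_{ij}=w_i$ if $j>\sqrt{in}$, and $H_{ij}=0$ otherwise; this matrix is strictly upper triangular. Put $\mu=(1-1/L)Dn^p$, and define $\zeta$ and $b$ by
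\[
\sum_{i,j}H_{ij}=\zeta\mu,\qquad b\binom n2=(1-\zeta)\mu.
\]
Then $\zeta\le6B^{-3}$ and $0\le b\le1/2$. Let $P_{ij}=b+H_{ij}+H_{ji}$ for $i\ne j$, and $P_{ii}=0$.

\begin{claim}\label{cl:hubs}
If $h\le s\le n$ and $X$ is a set of $k\le s$ vertices, then
\[
(s-k)\sum_{i\in X}w_i\le\Bigl(1-\frac1{80}\min\{1,\phi(s)\}\Bigr)Ds^p.
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:hubs}]
If $k\le s/100$, the left side is at most $3Dk^{p-1}s\le Ds^p/2$. Suppose that $k>s/100$. Choose a bijection $i\mapsto i'$ from $\{1,\dots,k\}$ to $X$ that fixes their common elements. For each $i$, either $i'=i$ or $i'>k$, so $w_{i'}\le\bar w_i$. If $k/4\le i\le k/2$, then $\phi(i)\ge\phi(s)/3$ and $\bar w_k\le\frac34\bar w_i$. For these $i$ we therefore have $w_{i'}\le(1-\frac14\min\{1,\phi(s)\})\bar w_i$. The sum of $\bar w_i$ over these $i$ is at least $k\bar w_k/8\ge\kappa_*Dk^{p-1}/20$. Hence
\[
\sum_{i\in X}w_i\le\Bigl(1-\frac1{80}\min\{1,\phi(s)\}\Bigr)\kappa_*Dk^{p-1},
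\]
and \eqref{eq:amgm} finishes the proof.
\end{proof}

\begin{claim}\label{cl:density}
If $|S|=s>h$, then $\sum_{\{i,j\}\subseteq S}P_{ij}\le\bigl(1-\frac1{160}(h/s)^{1/7}\bigr)Ds^p$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:density}]
Write $a=s/n$ and $a_0=10^{-21}$. First let $a\le a_0$. Put $r=sa^{-1/3}$, $X=S\cap[1,r]$ and $Y=S\setminus X$. The contribution of $H$ between $X$ and $Y$ is bounded by Claim~\ref{cl:hubs}. There are three other contributions.
\begin{itemize}
\item The constant $b$ contributes at most $a^2\mu\le a^{2-p}Ds^p$.
\item Inside $X$, $H_{ij}>0$ forces $i<r^2/n=sa^{1/3}$. So $H$ contributes at most $3a^{(p-1)/3}Ds^p$.
\item Inside $Y$, every entry of $H$ is at most $2Dr^{p-2}$. So $H$ contributes at most $2a^{(2-p)/3}Ds^p$.
\end{itemize}
Their sum is at most $6a^{1/7}Ds^p\le\frac1{160}\min\{1,\phi(s)\}Ds^p$. Since $\min\{1,\phi(s)\}\ge(h/s)^{1/7}$, the claim holds in this case.

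Now let $a>a_0$, and fix $B$ so large that $\zeta\le a_0^2/5$. By concavity,
\[
a^p-a^2\ge a^p\,\frac{2-p}2\,(1-a^2)\ge\zeta(1-a^2).
\]
So the sum over $S$ is at most $\mu(\zeta+(1-\zeta)a^2)\le\mu a^p=(1-1/L)Ds^p$. This suffices for large $n$.
\end{proof}

Take $\pi_s=\frac1{160}(h/s)^{1/7}$. For $s>h$ we have $\pi_s^2Ds^{p-1}\ge h/160^2\ge8L$. By Lemma~\ref{lem:round}, there is a graph with $d_p(G)\le D$ and $\lambda(G)\ge\lambda_{\max}(P)-1$.

It remains to estimate $\lambda_{\max}(P)$. Since $|\delta|\le1/50$, we have
\[
\sum_{h\le i\le n}i^{-1-\delta}\phi(i)\le C\sigma,\qquad\sum_iw_i^2(i/n)^{1/4}\le CD^2\sigma.
\]
Using $(1-\phi)_+^2\ge1-2\phi$ and \eqref{eq:sigma}, we get
\[
\|w\|_2\ge(p-1)\kappa_*D\sqrt{J-C\sigma}\ge\Bigl(\frac{3\sqrt3}4-C\eta\Bigr)D\sqrt J\ge D\sqrt J.
\]
Also $\|w\|_1\le3Dn^{p-1}$, so $\xi=\|w\|_1/(\sqrt n\|w\|_2)$ is at most $3\sqrt{\sigma/J}$.

Consider $v=\1/\sqrt n+w/\|w\|_2$. It satisfies $\|v\|_2^2=2(1+\xi)\le4$ and $\|v\|_1=\sqrt n(1+\xi)$. By Cauchy--Schwarz,
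\[
\sum_{j>\sqrt{in}}v_j\ge\sqrt n\bigl(1+\xi-2(i/n)^{1/4}\bigr).
\]
Discarding nonnegative terms, we find that
\[
v\tp Pv\ge\frac{\1\tp P\1}n+\frac{2\,w\tp Hv}{\|w\|_2}\ge\frac{2\mu}n+2(1+\xi)\sqrt n\|w\|_2-\frac{CD\sigma\sqrt n}{\sqrt J}.
\]
Dividing by $\|v\|_2^2$ and applying \eqref{eq:sigma} gives
\[
\frac{\lambda_{\max}(P)}D\ge\Bigl(1-\xi-\frac1L\Bigr)n^{p-1}+\Bigl(\frac{3\sqrt3}4-C\eta\Bigr)\sqrt{nJ}
\ge n^{p-1}+\Bigl(\frac{3\sqrt3}4-C'\eta\Bigr)\sqrt{nJ}.
\]
The loss of $1$ in Lemma~\ref{lem:round} is absorbed by the error term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $1<p<3/2$]
For fixed $p$ we have $J\to0$, so $U^+=o(\sqrt n)$. The first assertion follows from Theorem~\ref{thm:uniform}.

For the threshold, apply that theorem with $p_0=5/4$. Let $\delta$ be small and $L\ge\delta^{-2}$. Then $n^{-\delta/2}\le e^{-1/(2\delta)}$, and hence
\[
\frac{A_p\sqrt{n-1}}{\sqrt n}=\frac{3\sqrt3}2+O(\delta),\qquad
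\frac{U^\pm}{\sqrt n}=\Bigl(\frac{3\sqrt3}4+O(\delta)\Bigr)\sqrt J+O(\delta),\qquad
J=\frac{L^{-\delta}}\delta+O(\delta).
\]
So, for an absolute constant $C_0$, the star is uniquely extremal when $L^{-\delta}/\delta\le4e^{-C_0\delta}$, and it is not extremal when $L^{-\delta}/\delta\ge4e^{C_0\delta}$. These conditions read $L\ge e^{C_0}(4\delta)^{-1/\delta}$ and $L\le e^{-C_0}(4\delta)^{-1/\delta}$. Both bounds exceed $2\delta^{-2}$ for small $\delta$, and $4\delta=12-8p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $p=3/2$]
Here $J=\log n-\log\log n$, and $U^->A_p\sqrt{n-1}$ for large $n$. So $U^-\le\Lambda_p(n)\le U^+$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $3/2<p<2$]
We begin with the upper bound on $\Lambda_p(n)$. Let $G$ be extremal and let $W$ be its kernel from Lemma~\ref{lem:graphkernel}. By \eqref{eq:trivial}, $\lambda(W)\ge2$ and Lemma~\ref{lem:kst} applies. By \eqref{eq:qD},
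\[
m/\lambda\le\sqrt n/(Dn^{p-1})\le Cn^{-\alpha/2}q^{p-2}.
\]
We always have $x_i\le m/\lambda$. If $q\le L$, then $i\lambda x_i\le\1_{\{1,\dots,i\}}\tp Ax$, so Lemma~\ref{lem:kst} gives $x_i\le(m/\lambda)(\min\{1,q/i\}+e^{-u/6})$. Recall that $\Psi(k/n)=\sum_{i\le k}x_i^2$. Let $R$ be a large constant. If $q\ge L/R$, take $k=\lceil L/R^2\rceil$. The first bound on $x_i$ gives
\[
\frac{\Psi(k/n)}{(k/n)^\alpha}\le C(k/q)^{1-\alpha}\le CR^{\alpha-1}.
\]
If $q<L/R$, take $k=\lceil L\rceil$. Then $u>R$, and the second bound gives
\[
\frac{\Psi(k/n)}{(k/n)^\alpha}\le Cq^{\alpha-1}k^{-\alpha}(q+e^{-u/3}k)\le C(u^{-\alpha}+ue^{-u/3}).
\]
In both cases the ratio is as small as we like once $R$ is large. Lemma~\ref{lem:improve}, with $\eps=1/n$ and $z=k/n$, now gives $\lambda(W)\le\Cp-c(L/n)^\alpha$. Multiplying by $n^{p-1}$ proves the upper bound.

For the lower bound, choose an admissible finite kernel $W$ with $\lambda(W)\ge\Cp-1/n$. Let $k=\lceil BL\rceil$ for a large constant $B$, and apply Lemma~\ref{lem:smooth} with $z=k/n$ and $\vartheta=(p-1)/2$. We obtain a kernel $W'\le C_1z^{p-2}$ with $n$ equal steps $I_i$. Put $D=k^{2-p}/C_1$. For $i\ne j$, let $P_{ij}$ be $Dn^{p-2}$ times the value of $W'$ on $I_i\times I_j$, and let $P_{ii}=0$. Then $P_{ij}\le1$ and $\lambda_{\max}(P)\ge Dn^{p-1}\lambda(W')-1$.

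By property (b), the density hypothesis of Lemma~\ref{lem:round} holds with $\pi_s=c\min\{1,k/s\}^{(p-1)/2}$. If $s^{2-p}>D$, then $s\ge c'k$, and
\[
\pi_s^2Ds^{p-1}=c^2C_1^{-1}k\min\{1,s/k\}^{p-1}\ge8L
\]
when $B$ is large. Lemma~\ref{lem:round}, property (c) and Lemma~\ref{lem:tail} therefore give
\[
\Lambda_p(n)\ge\Cp n^{p-1}-Cn^{p-1}\sum_{j\ge0}2^{-j\vartheta}\min\{1,2^jz\}^\alpha-C.
\]
If $p<5/3$, then $\vartheta>\alpha$ and the sum is $O(z^\alpha)$. If $p\ge5/3$, then $\vartheta\le\alpha$ and the sum is $O(z^\vartheta L)$. As $z=\Theta(L/n)$, these are the stated errors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}(1)]
Fix $p>3/2$, divide the bounds of Theorem~\ref{thm:uniform} by $n^{p-1}$, and let $n\to\infty$. Since $J/n^\alpha\to1/\alpha$, Theorem~\ref{thm:main} gives
\[
\Cp=1+\bigl(3\sqrt3/4+O(\alpha)\bigr)/\sqrt\alpha.
\]
This is the first expansion. For the second, write $p=2-y^2$, where $0<y\le1/64$. The constants below are absolute.

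For the lower bound, put $a=y/4$ and $\nu=2a/(1-a)$. Let $v=-1$ on $[0,a]$ and $v=\nu$ on $(a,1]$, so that $\int v=a$. Consider the nonnegative kernel $W=2(1-v\otimes v)/(1-a^2)$. If $0\le\theta\le1$ and $\int\theta=s$, then $\int\theta v\ge a-\nu(1-s)$. Hence $(\int\theta v)^2\ge a^2-2a\nu(1-s)$, and
\[
W(\theta,\theta)\le\frac{2s^2\bigl(1-(\int\theta v)^2\bigr)}{1-a^2}\le2s^2\bigl(1+y^2(1-s)\bigr)\le2s^p.
\]
So $W$ is admissible. The function $W\1=2(1-av)/(1-a^2)$ has mean $2$ and variance at least $4a^2(a-a^2)\ge2a^3$. Thus $\Cp^2\ge\|W\1\|_2^2\ge4+2a^3$.

For the upper bound, let $W$ be admissible, and let $g\ge0$ be a step function with $\int g=1$. Put $V=\int(g-1)^2=\|g\|_2^2-1$ and $g_t=\min\{g,t\}$. Let $a=a(t)$ be the measure of $\{g>t\}$, and define
\[
M=M(t)=\int g_t\le1,\qquad Z(t)=\tfrac12W(g_t,g_t)-M^2.
\]
Then $M'=a$ and $Z'=W(g_t,\1_{\{g>t\}})-2Ma$ almost everywhere. For $1\le t<\max g$, put $r=y/a$ and test admissibility on
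\[
\theta=\frac{g_t+r\1_{\{g>t\}}}{t+r},\qquad s=\int\theta=\frac{M+y}{t+r}.
\]
We drop the nonnegative term $W(\1_{\{g>t\}},\1_{\{g>t\}})$ and use $s^{-y^2}-1\le4y^2s^{-1/4}$, which holds by concavity. This gives
\[
Z+rZ'\le(M+y)^2(s^{-y^2}-1)+y^2\le y^2(1+16t+16r^{1/4}).
\]
Write $\tau=t-1$. When $\tau\ge68y$ and $Z\ge0$, Young's inequality yields
\[
Z'\le ay(17+16\tau)+16y^{5/4}a^{3/4}\le\tfrac34a\tau+Cy^5\tau^{-3}.
\]
Since $\int_0^\infty2\tau a\,d\tau\le V$, we conclude that $Z(\infty)\le Z(t_0)_++\frac38V+Cy^3$, where $t_0=1+68y$. Testing admissibility on $g_{t_0}/t_0$, and using $1-M(t_0)\le\sqrt V$, gives
\[
Z(t_0)\le t_0^{y^2}M^{2-y^2}-M^2\le y^2(t_0-M)\le y^2(68y+\sqrt V)\le V/4+Cy^3.
\]
Therefore $\frac12W(g,g)=1+Z(\infty)\le1+V+Cy^3\le(1+Cy^3)\|g\|_2^2$, and $\Cp\le2+2Cy^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}(2) and (3)]
Let $W$ be an admissible finite kernel. As $\Cp\ge2$, we may assume that $\lambda(W)\ge1$. Its eigenfunction is bounded, so $\Psi(z)=O(z)=o(z^\alpha)$ as $z\to0$. Lemma~\ref{lem:improve} then gives $\lambda(W)<\Cp$.

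If $W$ has $r$ equal steps, then $f\le Cr^{2-p}$ by Lemma~\ref{lem:tail}, and so $\Psi(z)\le C(rz)^{1-\alpha}z^\alpha$. Taking $rz$ to be a small constant in Lemma~\ref{lem:improve} gives $\Cp-\lambda(W)\ge cr^{-\alpha}$. Conversely, apply Lemma~\ref{lem:average} with $r$ equal intervals to an admissible kernel of norm at least $\Cp-r^{-\alpha}$. The result is admissible and has norm at least $\Cp-Cr^{-\alpha}$. This proves (2).

For (3), let $W$ be the kernel of $G$ from Lemma~\ref{lem:graphkernel}, and let $z=i/n$, so that $f(z)=\sqrt n\,x_i$. The upper bound is Lemma~\ref{lem:tail}. By Lemma~\ref{lem:improve}, $\Psi(y)\ge cy^\alpha$ for $C(1/n+\eps^{1/\alpha})\le y\le1$. For a large constant $R$ and $i$ in the stated range, it follows that
\[
Rzf(z)^2\ge\Psi(Rz)-\Psi(z)\ge(cR^\alpha-C)z^\alpha\ge z^\alpha.
\]
Hence $f(z)\ge R^{-1/2}z^{p-2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
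If $G$ has an edge, then $\lambda(G)\le\Lambda_p(n)d_p(G)\le\Lambda_p(n)D$. Apply parts (1) and (3) of Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks}

Two questions remain open. The first is an explicit formula for $\Cp$. Theorem~\ref{thm:constant} shows that it cannot come from a single finite kernel, and that it cannot extend to a twice differentiable function at $p=2$. This does not prove that no closed form exists.

The second is the order of $\Cp n^{p-1}-\Lambda_p(n)$ for $5/3\le p<2$. Our two bounds differ by a power of $\log n$ at $p=5/3$, and by a power of $n$ beyond it. The loss in our construction comes from random fluctuations of edge counts on large sets, in graphs of average degree $d=n^{p-1+o(1)}$. R\"aty, Sudakov and Tomon \cite{RST} showed that the least positive discrepancy of a graph with average degree $d$ has order $n\sqrt d$ for $1\le d\le n^{2/3}$, and order $n^2/d$ for $n^{2/3}\le d\le n^{3/4}$; see \cite{JTY} for larger $d$. Their breakpoint corresponds exactly to $p=5/3$. This suggests that closing the gap will need graphs whose positive discrepancy is smaller than that of a random graph.

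\end{document}
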